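\documentclass[aps,prb,floatfix,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{How flat must a branch be for pressure amorphization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the flat-branch model of pressure amorphization with
overdamped Langevin dynamics, in any dimension $d$ and uniformly in
the number of cells. At weak coupling $k$ and low temperature $T$, the
outcome is governed by $\lambda=k\sqrt\alpha/T$, where $\alpha$ is the
stiffness of the soft branch. We prove that the peak of the structure
factor of the product lies between constant multiples of
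$\exp\{[d/(d+1)-\epsilon]\lambda\}$ and $\exp(C\lambda)$. The product
is therefore amorphous, in the sense that this peak stays bounded, if
and only if $k=O(T)$. An exponentially large number of amorphous
minima and reaction pathways is not sufficient. In the amorphous
regime we identify the limiting distribution of structures, and in one
dimension we obtain its density of domain walls exactly.
\end{abstract}

\maketitle

\section{Introduction}

Ice\cite{mish} and many other crystals\cite{sharm} lose their
diffraction pattern under compression, a phenomenon called pressure
amorphization (PA). For materials that keep their crystalline
topology, Cohen, \'I\~niguez, and Neaton\cite{cin} (CIN) traced PA to
a soft, flat phonon branch. In their model each cell carries a local
mode that can fall into either of two equivalent high-pressure wells.
At weak coupling all $2^N$ outcomes are local minima of the energy,
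and CIN argued that the multitude of paths to disordered outcomes
outweighs the kinetic advantage of the crystal. They described the
argument as largely qualitative, and later supported it with Langevin
simulations.\cite{cin2} Particle simulations have since examined other
aspects of PA, such as the role of defects.\cite{jagla}

The rigorous results known to us do not determine the product.
Berglund, Fernandez, and Gentz\cite{bfg} showed that a weakly coupled
ring of bistable particles behaves like a kinetic Ising chain, with
$N$ fixed as the noise vanishes. The estimates of
Refs.~\onlinecite{bbm,dglp} are uniform in $N$, but concern strong
coupling. The lattice theory of nucleation and
growth\cite{ds,cm,bgmrs} starts from discrete variables and gives the
time at which a single product phase appears.

In this paper we determine when the CIN model amorphizes in the
overdamped limit. We prove that PA occurs in an arbitrarily large
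sample when the coupling is at most of the order of the temperature.
We also prove the converse: at stronger coupling a diffraction peak
grows exponentially, although every amorphous minimum is still
present.

Section~II defines the model and Sec.~III states the results. The
proof proceeds from one site (Sec.~IV) to a site with its surroundings
(Sec.~V) and then to $N$ sites (Sec.~VI). Section~VII obtains the
lower bound from the competition between nucleation and growth.
Section~VIII describes the amorphous phase, and Sec.~IX gives our
conclusions.

\section{The model}

The cells form a periodic $d$-dimensional cubic lattice of side $L_0$,
with $N=L_0^d$. Distances $|l-m|$ are in the maximum norm, and
$m\sim l$ denotes nearest neighbors. The CIN potential is
\begin{equation}
V=\sum_l\Big(\frac{\alpha u_l^2}{2}-\frac{u_l^4}{4}
+\frac{u_l^6}{6}\Big)
+\frac k2\sum_{\langle l,m\rangle}(u_l-u_m)^2 .
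\end{equation}
We fix the pressure so that $0<\alpha<3/16$. The parent crystal $u=0$
is then metastable. With $k_B=1$ and the friction absorbed into the
time unit, the overdamped dynamics is
\begin{equation}
du_l=\Big[-U'(u_l)+k\sum_{m\sim l}u_m\Big]dt+\sqrt{2T}\,dB_l ,
\label{eq:sde}
\end{equation}
with $u_l(0)=0$. The $B_l$ are independent Brownian motions, and
\begin{equation}
U(u)=\tfrac12au^2-\tfrac14u^4+\tfrac16u^6,\qquad a=\alpha+2dk .
\end{equation}
For small $k$, $U$ has minima at $0,\pm w$ and maxima at $\pm s$,
where $w^2,s^2=\frac12\pm(\frac14-a)^{1/2}$. Note that $sw=\sqrt a$.
The forward barrier $E_0=U(s)$ and the return barrier $E_1=U(s)-U(w)$
satisfy $E_0<E_1<1$. The Kramers rate\cite{kramers} for leaving the
central well on a given side is
\begin{equation}
\nu=\frac{1}{2\pi}\sqrt{U''(0)\,|U''(s)|}\;e^{-E_0/T}.
\end{equation}

\section{Pressure amorphization}

Fix any $E$ strictly between the $k=0$ values of $E_0$ and $E_1$, and
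observe the sample at $t_{\rm obs}=e^{E/T}$. As we shall see, nearly
every cell has then transformed and has not returned. The product is
described by $\sigma_l=\operatorname{sgn}u_l(t_{\rm obs})$. Its
structure factor in a cubic window $W$ of side $L$ is
\begin{equation}
S_L(q)=L^{-d}\,\EE\Big|\sum_{l\in W}e^{iq\cdot l}\sigma_l\Big|^2 .
\end{equation}
Independent signs give $S_L=1$, while independent grains of $n$ cells
give a peak of order $n$. We call the product amorphous if the peak
stays bounded as $T\to0$. The control parameter is
\begin{equation}
\lambda=k\sqrt\alpha/T .
\end{equation}

\begin{theorem}
There are $c,C>0$, depending only on $d,\alpha,E$, with the following
property. For each $\epsilon\in(0,1)$ there are $k_0,T_0>0$ such that,
whenever $0\le k\le k_0$, $0<T\le T_0$ and $L_0\ge1/T$:

(a) With $\xi=Ce^{C\lambda}$,
\begin{equation}
|\EE\,\sigma_l\sigma_m|\le Ce^{-|l-m|/\xi}+e^{-c/T}.
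\label{eq:decay}
\end{equation}

(b) For $Ce^{C\lambda}\le L\le\min(e^{c/T},L_0/2)$,
\begin{equation}
c\,e^{[\frac d{d+1}-\epsilon]\lambda}\le S_L(0)
\le\max_qS_L(q)\le Ce^{C\lambda}.
\label{eq:main}
\end{equation}
\end{theorem}

Thus the product is amorphous if and only if $k/T$ is bounded. There
is no upper limit on $N$, and the theorem includes the case of fixed
$k>0$. In the amorphous regime we can say more.

\begin{theorem}
Let $T\to0$, with $L_0\ge1/T$ and with $\lambda$ tending to a finite
limit, also denoted $\lambda$. The finite-dimensional distributions of
$\sigma$ converge to those of the final state of the following process
on $\mathbb Z^d$. All cells start with label $0$, and a cell with
label $0$ takes the permanent label $\pm1$ at rate $e^{\pm\lambda h}$,
where $h$ is the sum of its neighbors' labels.

In this limit every prescribed pattern on $n$ cells has probability at
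most $(1+e^{-4d\lambda})^{-n}$. For $d=1$,
\begin{align}
\EE\,\sigma_0\sigma_1&=(1-2n_0)\tanh\lambda+n_0\tanh2\lambda,
\label{eq:1d}\\
n_0&=\int_0^1y^{2\gamma}e^{2(\gamma-1)(1-y)}dy,
\qquad\gamma=\cosh\lambda .\nonumber
\end{align}
\end{theorem}

In the proofs, $c$ and $C$ may change from line to line, and $K$
denotes any bound of the form $CT^{-C}e^{C\lambda}$. We choose $k_0$
and $T_0$ last. A factor $K$ can therefore always be absorbed into
$e^{-c/T}$ by decreasing $c$.

\section{The 1-site problem}

We first show that the force exerted by the neighbors is $O(k)$.

\begin{lemma}
There is $R\ge2$ such that, for every $l$,
$\PP(\sup_{t\le e^{1/T}}|u_l(t)|>R)\le e^{-2/T}$.
\end{lemma}

\pf Let $dX_l=-X_l\,dt+\sqrt{2T}dB_l$ with $X_l(0)=0$. Let $X_l^*$ and
$Y_l$ be the suprema of $|X_l|$ and $|u_l|$ over $t\le e^{1/T}$, and
put $Y_l'=\max_{m\sim l}Y_m$. Take $2dk\le1$. Since $U'(u)\ge12u$ for
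$u\ge2$, the differentiable function $u_l-X_l$ decreases whenever it
exceeds $X_l^*+2+(X_l^*+Y_l')/12$. With the mirror statement this
gives $Y_l\le2+3X_l^*+Y_l'/12$. By iteration,
\[
Y_l\le\sum_{j\ge0}12^{-j}\Big(2+3\max_{|m-l|\le j}X_m^*\Big).
\]
The Gaussian bound $\PP(X_m^*>x)\le Ce^{(1-cx^2)/T}$ holds for
$x\ge1$. For a large constant $x_0$, we therefore have
$X_m^*\le x_0(1+|m-l|)$ for all $m$, except with probability
$e^{-2/T}$. \done

Let $\phi(u)$ be $u$ clipped to $[-R,R]$. In any set of at most $K$
cells we may replace the force by $k\sum_{m\sim l}\phi(u_m)$, at a
cost $e^{-1/T}$ in probability. This is negligible even compared with
$\nu e^{-c/T}$, and we make the replacement without further comment.

Now consider one cell,
\begin{equation}
du=[-U'(u)+f(t)]dt+\sqrt{2T}\,dB,\qquad|f|\le\bar f,
\label{eq:one}
\end{equation}
where $\bar f=C_0(k+T)$ and $C_0$ is a sufficiently large constant.
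The force may be any process adapted to a filtration $\mathcal G_t$ in
which $B$ is a Brownian motion. For cell $l$ of the lattice we let
$\mathcal G_t$ contain $B_l$ up to time $t$ and \emph{the entire paths
of all other noises}. Let $\tau$ be the first time at which $|u|=w$.

Fix $\delta>0$ so small that $U''\ge\mu>0$ within $\delta$ of each
minimum $x_0$. We also require, for $\rho\le\delta$, that
$U-U(x_0)$ at distance $\rho$ from $x_0$ be at least twice its maximum
within distance $\rho/2$.

\begin{lemma}
(i) Let $x,y\in[-2,2]$ lie in the closed basin of a minimum $x_0$,
with $|x-x_0|\ge2T$. The probability of reaching $x$ from $y$ within
time $t$ is at most $K(1+t)e^{-[U(x)-U(y)]/T}$.

(ii) There is an integer $t_1$, with $1/T\le t_1\le K$, such that from
any point $u$ reaches $\{0,\pm w\}$ within time $t_1$, except with
probability $e^{-1/T}$.

(iii) $\PP(t+t_1<\tau\le t+4t_1\,|\,\mathcal G_t)\le K\nu$.

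(iv) Let $f$ be constant, $u(0)=0$ and $t=\lceil e^{\beta/T}\rceil$,
with fixed $\beta\in(0,E_0/2)$. As $k,T\to0$,
\[
\PP(\tau\le t,\,u(\tau)=\pm w)=t\nu\,e^{\pm fs/T+O(f^2/T)+o(1)}.
\]
\end{lemma}

\pf Write $\mathcal Ag=Tg''+(f-U')g'$.

(i) Take $g(x_0)=0$ and
\[
g'(u)=\frac1T\int_{x_0}^ue^{[U(u)-U(v)-\bar f|u-v|]/T}dv .
\]
Then $g\ge0$ and $\mathcal Ag=1+fg'-\bar f|g'|\le1$. By optional
stopping the probability is at most $[g(y)+t]/g(x)$. Clearly
$g(y)\le Ke^{[U(y)-U(x_0)]/T}$. Restricting $v$ and $u$ to within $T$
of $x_0$ and $x$ gives $g(x)\ge K^{-1}e^{[U(x)-U(x_0)]/T}$.

(ii) On $(0,w)$ take $y=s$, and on $(w,\infty)$ take $y=\infty$, in
\[
g'(u)=\frac1T\int_u^ye^{[U(u)-U(v)+\bar f|u-v|]/T}dv .
\]
Then $\mathcal Ag=-1+fg'-\bar f|g'|\le-1$. Moreover
$\int|g'|\le K$, because $U(v)\ge U(u)$ in the integrand and $U$ grows
like $u^6$. The mean hitting time is thus at most $K$ from any state.
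Apply Markov's inequality on $\lceil2/T\rceil$ successive intervals of
length $2K$.

(iii) If $\tau>t+t_1$, then by (ii) the cell visits $0$ during
$[t,t+t_1]$, up to probability $e^{-1/T}\le\nu$. It must then reach
$\pm s$ within time $4t_1$, and (i) applies.

(iv) Let $\chi$ be the indicator of $[-\delta,\delta]$ and
$U_f(u)=U(u)-fu$. Define $\psi$ by $\psi(-w)=0$ and
\[
\psi'(u)=\frac1T\int_{-\infty}^u\chi(v)\,e^{[U_f(u)-U_f(v)]/T}dv .
\]
Then $\mathcal A\psi=\chi$ and $\psi(0)\le K$. Laplace's method gives
$1/\psi(w)=\nu e^{fs/T+O(f^2/T)+o(1)}$. By (i) and (ii), at each
$t'\le t$ we have $\tau>t'$ and $|u(t')|\le\delta$ with probability
$1-o(1)$. Hence
\[
\EE\,\psi(u(t\wedge\tau))
=\psi(0)+\EE\int_0^{t\wedge\tau}\chi(u)\,dt'=t\,[1+o(1)].
\]
It remains to discard the paths with $\tau>t$. Since $\psi(u)$ is a
submartingale, we can bound their contribution by continuing them to
the next visit to $\{0,\pm w\}$. This gives at most
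\[
\psi(0)+\psi(w)\big[e^{-1/T}+\PP(t<\tau\le t+t_1)\big],
\]
which by (iii) is at most $K=o(t)$. The other sign follows by
symmetry. \done

Two consequences will be used repeatedly. First, solutions of
Eq.~(\ref{eq:one}) with the same noise are ordered by their forces and
initial values. Apply (i) to the solutions with $f=\pm\bar f$ started
at $x_0\pm\rho/2$. For fixed $\rho\le\delta$ we obtain an event
$G_m(\rho,t)$, \emph{depending only on the noise $B_m$}, with
\begin{equation}
\PP(G_m(\rho,t)^c)\le K(1+t)e^{-c\rho^2/T}.
\label{eq:quiet}
\end{equation}
On this event, a cell starting within $\rho/2$ of a minimum stays
within $\rho$ of it until time $t$, whatever its neighbors do.

Second, define the label $\eta_l(t)$ to be $0$ before $\tau_l$ and
$\operatorname{sgn}u_l(\tau_l)$ from then on. Call cell $l$
\emph{settled} at time $t$ if $|u_l(t)-w\eta_l(t)|\le\delta/2$. Then
\begin{equation}
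\PP(l\text{ is not settled at }t)\le e^{-c/T},\qquad t\le t_{\rm obs}.
\label{eq:settled}
\end{equation}
Indeed, by (ii) and Eq.~(\ref{eq:quiet}), the cell has visited a
minimum within the last $t_1$ time units and has stayed within
$\delta/2$ of it, up to an error of this size. That minimum is
$w\eta_l(t)$ unless the cell recrossed the barrier after $\tau_l$. By
(i), a recrossing has probability at most $Ke^{(E-E_1)/T}$.

\section{A site and its surroundings}

Transformations are exponentially rare, so we need their probabilities
with small \emph{relative} error.

Let $Q_n=\{m:|m-l|\le n\}$. A \emph{$Q_n$-solution} obeys the clipped
equations in $Q_n$, with arbitrary adapted amplitudes outside. For a
pattern $\zeta\in\{0,\pm1\}^N$ with $\zeta_l=0$, the \emph{reference}
$Q_n$-solution starts from $w\zeta$ and has zero amplitudes outside.
Let $A^\pm$ be the event that $2t_1<\tau_l\le2t_1+1$ and
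$u_l(\tau_l)=\pm w$. Let $p_n^\pm(\zeta)$ be its probability for the
reference solution, and put $\kappa=4dk/\mu$.

\begin{lemma}
Let $1\le n\le1/(4T)$. Every $Q_n$-solution with
$|u_m(0)-w\zeta_m|\le\delta/2$ in $Q_n$ satisfies
\[
|\PP(A^\pm)-p_n^\pm(\zeta)|\le K\nu\,(\kappa^n+e^{-c/T}).
\]
\end{lemma}

\pf Let $G$ be the intersection of $G_l(\delta,t_1)$ and of
$G_m(\delta,3t_1)$ for the other $m\in Q_n$. Then
$G\in\mathcal G_{t_1}$ and $\PP(G^c)\le e^{-c/T}$.

Up to time $t_1-1$, run the reference solution $v$ with the same noise
as $u$. On $G$ both stay where $U''\ge\mu$, so
$e_m=|\phi(u_m)-\phi(v_m)|$ obeys
\[
\dot e_m\le-\mu e_m+k\sum_{m'\sim m}e_{m'}
\]
in $Q_n$, while $e_m\le2R$ outside. If $n_m$ is the graph distance
from $m$ to the complement of $Q_n$, then
\begin{equation}
\bar e_m(t)=2R\,(\kappa^{n_m}+e^{-\mu t/2})
\label{eq:super}
\end{equation}
is a supersolution. Hence $e_m\le\bar e_m$.

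From time $t_1-1$ to $2t_1+1$, apply an extra force to $v_l$ alone.
Choose it to bring $v_l-u_l$ linearly to zero at time $t_1$ and to
keep it zero thereafter. During this steering $e_l$ does not increase.
On $G$ the other $e_m$ remain below $\bar e_m(t_1-1)$, which is a
stationary supersolution. On $G$ the extra force is therefore at most
\[
b=C(\kappa^n+e^{-\mu t_1/2}).
\]
Switch it off permanently if it would ever exceed $b$. Since
$b\le C(k+T)$, Lemma~2 applies to $v_l$ as well as to $u_l$.

On $G$, the event $A^\pm$ occurs for $u$ exactly when it occurs for
$v$. By Lemma~2(iii), applied at time $t_1$, the contribution of $G^c$
to either probability is at most $K\nu\,\PP(G^c)$.

Finally, let $Z$ be the Girsanov density that removes the extra force,
so that $p_n^\pm=\EE[Z;A^\pm(v)]$. The martingale in its exponent has
quadratic variation at most $q=3t_1b^2/(2T)$. If $q\le T$, the
Burkholder--Davis--Gundy inequality gives
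$\|Z-1\|_{1/T}\le C\sqrt{q/T}\le Kb$. H\"older's inequality then gives
\[
|p_n^\pm-\PP(A^\pm(v))|\le Kb\,(K\nu)^{1-T}\le K\nu b ,
\]
because $\nu^{-T}$ is bounded. If $q>T$, then $Kb\ge1$, and the same
bound holds because both probabilities are at most $K\nu$. \done

We can now define rates. For a small constant $c_1>0$, put
$\Delta=\lceil e^{c_1/T}\rceil$ and $M=\lfloor c_1/(4T)\rfloor$. Let
$\Pi^\pm(\zeta,t)$ be the probability that $\tau_l\le t$ and
$u_l(\tau_l)=\pm w$ for the reference $Q_M$-solution. Set
\begin{equation}
r_l^\pm(\zeta)=\Pi^\pm(\zeta,\Delta)/\Delta
\end{equation}
if $\zeta_l=0$, and $r_l^\pm=0$ otherwise.

\begin{lemma}
For patterns with $\zeta_l=0$ the following hold.

(i) $r_l^+$ is nondecreasing in $\zeta$, and
$r_l^-(\zeta)=r_l^+(-\zeta)$.

(ii) $|r_l^\pm-p_M^\pm|\le\nu e^{-2M}$.

(iii) With $h_l=\sum_{m\sim l}\zeta_m$,
\begin{equation}
\big|\ln(r_l^\pm/\nu)\mp\lambda h_l\big|\le\epsilon(1+\lambda).
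\label{eq:rates}
\end{equation}

(iv) Changing $\zeta_m$, $m\ne l$, changes $r_l^\pm$ by at most
$C\nu e^{C\lambda-2|l-m|}$.
\end{lemma}

\pf (i) The equations are odd. They also preserve the order of initial
data, because $k\ge0$ and $\phi$ is nondecreasing.

(ii) Split $[0,t]$, for an integer $t\le\Delta$, into unit intervals.
The first $2t_1$ contribute at most $K\nu$ to $\Pi^\pm$. For each
other interval, restart the solution $2t_1$ before it begins. By
Eq.~(\ref{eq:quiet}), all cells of $Q_M$ have until then stayed within
$\delta/2$ of $w\zeta$, except with probability $\Delta e^{-c/T}$. Use
Lemma~3 on that event and Lemma~2(iii) off it. The interval contributes
$p_M^\pm$, with error at most $K\nu(\kappa^M+\Delta e^{-c/T})$. Choose
$2c_1<c$, and then $k_0$ so small that $\kappa^M\le e^{-1/T}$. Summing,
\begin{equation}
\Pi^\pm(\zeta,t)=t\,p_M^\pm(\zeta)+O(K\nu).
\label{eq:linear}
\end{equation}
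Now take $t=\Delta$.

(iii) Fix a small $\rho$, and then $\beta<c_1$ small compared with
$\rho^2$. Put $t=\lceil e^{\beta/T}\rceil$. The events $G_m(\rho,t)$,
$m\sim l$, are independent of $B_l$ and fail with probability at most
$e^{-\beta/T}$. When they hold, $u_l$ lies between the solutions with
constant forces $k(wh_l\pm2d\rho)$. When they fail, it lies between
those with forces $\pm\bar f$. Lemma~2(iv) and $sw=\sqrt a$ give
\[
\ln\frac{\Pi^\pm(\zeta,t)}{t\nu}
=\pm\lambda h_l+O\big((\rho+k)\lambda\big)+o(1).
\]
By Eq.~(\ref{eq:linear}), $r_l^\pm=\Pi^\pm(\zeta,t)/t+O(K\nu/t)$.
Taking $\rho$, and then $k_0$ and $T_0$, small enough proves
Eq.~(\ref{eq:rates}).

(iv) Let $n=|l-m|$. There is no dependence for $n>M$. For
$2\le n\le M$, the two reference solutions are $Q_{n-1}$-solutions with
the same data in $Q_{n-1}$. By Lemma~3 and (ii), the change is at most
$K\nu\kappa^{n-1}+C\nu e^{-2M}$. If $k>\sqrt T$, then
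$K\le Ce^{C\lambda}$, and $\kappa\le e^{-2}$ gives the claim. If
$k\le\sqrt T$, then $\kappa\le C\sqrt T$, which cancels the power of
$T$ in $K$ once $n$ exceeds a constant. The remaining values of $n$ are
covered by (iii). \done

\section{The $N$-site model}

Let $\zeta(t)$ be the Markov process that starts at $0$ and has
generator
\[
\LL g=\sum_{l,\pm}r_l^\pm\,\nabla_l^\pm g ,
\]
where $\nabla_l^\pm g$ is the change in $g$ when $\zeta_l$ is set to
$\pm1$. Let $\osc_mg$ be the largest change in $g$ that can result from
changing $\zeta_m$ alone.

We use a standard bound (Ref.~\onlinecite{liggett}, Theorem I.3.9). If
$\Gamma_{ml}$, $m\ne l$, bounds the total change of the rates at $l$
caused by changing $\zeta_m$, then
$\osc(e^{t\LL}g)\le e^{t\Gamma}\osc g$ componentwise. By Lemma~4(iv),
$\sum_l\Gamma_{ml}e^{|l-m|}\le v$ with $v=C\nu e^{C\lambda}$. We take
$v$ to bound the total rate of each cell as well. If $|\Phi|\le1$
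depends only on the cells in a set $D$, it follows that
\begin{equation}
\osc_m(e^{t\LL}\Phi)\le2\min\Big\{1,\sum_{x\in D}e^{vt-|m-x|}\Big\}.
\label{eq:cone}
\end{equation}

\begin{lemma}
For such $\Phi$ and integer $t\le K/\nu$,
\[
|\EE\,\Phi(\eta(t))-\EE\,\Phi(\zeta(t))|\le C_{|D|}\,e^{-c/T}.
\]
\end{lemma}

\pf Take an integer $j$ with $2t_1\le j<t$, and put $j'=j-2t_1$. Let
$\mathcal F_{j'}$ be the history of all noises up to $j'$. Let
$J_l^\pm$ be the event that $\eta_l$ jumps to $\pm1$ in $(j,j+1]$, and
$I_m$ the event that $\eta_m$ changes in $(j',j+1]$. We claim that
\begin{gather}
\EE\big|\PP(J_l^\pm|\mathcal F_{j'})-r_l^\pm(\eta(j'))\big|
\le\nu e^{-c/T},\label{eq:step1}\\
\PP(I_m)\le e^{-c/T},\qquad
\PP(J_l^\pm\cap I_m)\le\nu e^{-c/T}\label{eq:step2}
\end{gather}
for $m\ne l$. In Eq.~(\ref{eq:step1}) both terms vanish if
$\eta_l(j')\ne0$. Otherwise use Lemmas~3 and~4(ii) when all cells of
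$Q_M$ are settled at $j'$. When they are not, both terms are at most
$K\nu$, and Eq.~(\ref{eq:settled}) applies. For Eq.~(\ref{eq:step2}),
$I_m$ requires either that $m$ be unsettled at $j'$, or that
$G_m(\delta,3t_1)$ fail for the noise after $j'$. This event has
probability at most $e^{-c/T}$ and belongs to the filtration
$\mathcal G_{j'}$ of cell $l$. Lemma~2(iii) supplies the extra factor
$K\nu$.

Put $[g]=\big(\sum_m\sqrt{\osc_mg}\big)^2$. For $m\ne l$,
\[
\osc_m(\nabla_l^\pm g)\le2\sqrt{\osc_lg\,\osc_mg}.
\]
With Lemma~4 this gives $\sum_m\osc_m(\LL g)\le K\nu[g]$, and hence
$\|\LL^2g\|_\infty\le K\nu^2[g]$.

Write $g(\eta(j+1))-g(\eta(j))$ as the sum of its jumps. In each jump,
replace the current pattern by $\eta(j')$, using
Eq.~(\ref{eq:step2}). Then apply Eq.~(\ref{eq:step1}), and replace
$\eta(j')$ by $\eta(j)$ using the bound on $\PP(I_m)$. The result is
\[
\EE[g(\eta(j+1))-g(\eta(j))]
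=\EE\,\LL g(\eta(j))+O(\nu e^{-c/T}[g]).
\]
By the bound on $\LL^2g$, we may replace $\LL$ here by $e^{\LL}-1$.

Now take $g=e^{(t-j-1)\LL}\Phi$ and sum over $j$. The sum telescopes to
the difference in the lemma. By Eq.~(\ref{eq:cone}),
$[g]\le C_{|D|}K$, and there are at most $K/\nu$ terms. Each of the
first $2t_1$ terms, omitted above, is at most $K\nu[g]$ by
Lemma~2(i). \done

Define
\begin{equation}
\nu_\pm=\nu e^{\pm\epsilon(1+\lambda)},\qquad\nu_1=\nu_-e^\lambda .
\end{equation}
By Eq.~(\ref{eq:rates}), a cell with label $0$ always transforms at a
total rate of at least $\nu_-$. Hence
$\PP(\zeta_l(t)=0)\le e^{-\nu_-t}$, and there is a final state
$\zeta^\infty\in\{\pm1\}^N$. Apply Lemma~5 at
$t=\lceil1/(T\nu_-)\rceil<t_{\rm obs}$. Labels never change twice, so
Eq.~(\ref{eq:settled}) at $t_{\rm obs}$ gives
\begin{equation}
|\EE\,\Phi(\sigma)-\EE\,\Phi(\zeta^\infty)|\le C_{|D|}\,e^{-c/T}.
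\label{eq:reduce}
\end{equation}

To bound correlations, let $g_x(t')=e^{t'\LL}\zeta_x$. The means
vanish by symmetry, and the usual covariance formula reads
\[
\EE\,\zeta_x(t)\zeta_y(t)=\int_0^t\!dt'\,\EE\sum_{m,\pm}
r_m^\pm\,\nabla_m^\pm g_x(t')\,\nabla_m^\pm g_y(t'),
\]
with the integrand evaluated at $\zeta(t-t')$. By Eq.~(\ref{eq:cone}),
its modulus is at most $Ce^{3vt-|x-y|/2}$. Passing to $\zeta^\infty$
costs at most $2e^{-\nu_-t}$. The choice $t=|x-y|/(12v)$ yields
\begin{equation}
|\EE\,\zeta_x^\infty\zeta_y^\infty|\le Ce^{-|x-y|/\xi},
\qquad\xi=Ce^{C\lambda}.
\label{eq:jumpdecay}
\end{equation}
With Eq.~(\ref{eq:reduce}) this proves Theorem~1(a). Summing over a
window gives $S_L(q)\le C\xi^d+L^de^{-c/T}$. This is the upper bound in
Eq.~(\ref{eq:main}), once the constant in the restriction
$L\le e^{c/T}$ is taken small enough.

\section{Relation to nucleation and growth}

The classical theory\cite{avrami} of nucleation at rate $\nu$ and
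growth at speed $\nu e^\lambda$ suggests a grain volume
$e^{\lambda d/(d+1)}$. That estimate does not apply directly here. The
speed depends on the shape of the front, and grains of opposite sign
obstruct one another. We show that it nevertheless holds as a lower
bound. We need only Lemma~4(i) and the following consequences of
Eq.~(\ref{eq:rates}) for a cell with label $0$:
\begin{equation}
\begin{gathered}
\min(r_l^+,r_l^-)\le\nu_+,\qquad r_l^++r_l^-\ge\nu_-,\\
r_l^+\ge\nu_1\quad\text{if }h_l\ge1 .
\end{gathered}
\label{eq:three}
\end{equation}
Throughout this section $L_0\ge Ce^{C\lambda}$, as in Theorem~1(b). The
first step shows that a fixed fraction of the sample transforms early.

\begin{lemma}
There is a time $t_*\le Ce^{\lambda/(d+1)}/\nu_1$ with
$\PP(\zeta_l(t_*)=1)\ge\theta_*\equiv5^{-d}/8$.
\end{lemma}

\pf Give each cell two independent unit-intensity Poisson processes of
points $(t,y)$, $y>0$, one for each sign. A $\pm$ point turns a label
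$0$ into $\pm1$ if $y<r_l^\pm$. By Lemma~4(i), $\zeta(t)$ is increasing
in the $+$ points and decreasing in the $-$ points. Any two events or
bounded functions with this monotonicity are positively correlated, by
the Harris--FKG inequality (Ref.~\onlinecite{lp}, Theorem 20.4).

Let $\theta_n(t)$ be the probability that $Q_n$ contains a $+$ at time
$t$. Put $s_n=C_1n/\nu_1$, with $C_1\ge1$ a large constant. For $n\ge1$
consider three events:

(1) $Q_n$ contains a $+$ at time $t$.

(2) Along a fixed shortest path from each cell of $Q_n$ to $l$, there
are $+$ points with $y<\nu_1$ that occur in order during $(t,t+s_n]$.

(3) $Q_{n+1}$ contains no $-$ at time $t+s_n$.

\noindent All three are monotone in the above sense. Event (2) fails
with probability at most $(2n+1)^d\,2^{dn}e^{-C_1n/2}\le1/2$. Together
the three events force $\zeta_l(t+s_n)=1$, because each cell on the
path has $h\ge1$ when its turn comes. By sign symmetry,
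\begin{equation}
\theta_0(t+s_n)\ge\tfrac12\,\theta_n(t)\,[1-\theta_{n+1}(t+s_n)].
\label{eq:fkg}
\end{equation}

Let $n_*$ be the least power of $3$ with $n_*^{d+1}\ge e^\lambda$, and
put $t_*=\frac52s_{n_*}$. Suppose that $\theta_0(t_*)<\theta_*$. For
$s_n\le t\le t_*$, Eq.~(\ref{eq:fkg}) then gives
\[
\theta_{n+1}(t)\le\tfrac12\ \Longrightarrow\
\theta_n(t-s_n)\le4\theta_* .
\]
The hypothesis holds for $n=1$ and $t=t_*$, since
$\theta_2\le5^d\theta_0$. The conclusion for $n$ implies the hypothesis
for $3n$ at the earlier time, since $\theta_{3n+1}\le3^d\theta_n$.
Iterate over $n=1,3,\dots,n_*$. The total time used is at most
$\frac32s_{n_*}$, so $\theta_{n_*}(s_{n_*})\le4\theta_*\le1/10$.

On the other hand, every cell transforms at a rate of at least $\nu_-$.
Therefore
\[
2\theta_{n_*}(s_{n_*})\ge1-e^{-\nu_-n_*^ds_{n_*}}\ge1-e^{-1},
\]
which is a contradiction. \done

The second step shows that these early cells owe their signs to a small
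number of random choices.

\begin{lemma}
$\displaystyle\sum_m\EE\,\zeta_l^\infty\zeta_m^\infty
\ge2\theta_*^2/(\nu_+t_*)$.
\end{lemma}

\pf We construct the process differently. At each cell, points $(t,y)$
with $y>\nu_+$ have unit intensity. Such a point turns a label $0$ into
$\pm1$ if $y<r_l^\pm$. By Eq.~(\ref{eq:three}) at most one sign
qualifies. Points with $y\le\nu_+$ have intensity $2$, and each carries
a fair coin $\omega=\pm1$. Such a point turns a label $0$ into $\omega$
if $y<r_l^\omega$. These rules reproduce the rates. Each update is
nondecreasing in the pattern and in the coin, and commutes with
reversal of all signs.

Let $\omega_i$ be the coins attached to times before $t_*$. Their mean
number is $2\nu_+t_*N$. Condition on $\mathcal H$, which consists of
all the points and all later coins. Then $\zeta_l(t_*)$ is an odd
function of the $\omega_i$, so it equals $+1$ and $-1$ with the same
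conditional probability $q_l\le1/2$. Labels are permanent, whence
\[
\operatorname{Var}(\zeta_l^\infty|\mathcal H)\ge4q_l(1-q_l)\ge2q_l .
\]
Also, $\zeta_l^\infty$ is a nondecreasing $\pm1$-valued function of the
$\omega_i$. For such a function $F$, the probability that coin $i$ is
pivotal equals $\EE F\omega_i$, and the Poincar\'e inequality on the
discrete cube\cite{odonnell} reads
$\operatorname{Var}F\le\sum_i\EE F\omega_i$. Summing over $l$,
averaging over $\mathcal H$ and using Lemma~6, we obtain
\[
\EE\Big[\sum_l\zeta_l^\infty\sum_i\omega_i\Big]\ge2N\theta_* .
\]
Since $\EE(\sum_i\omega_i)^2=2\nu_+t_*N$, the Cauchy--Schwarz
inequality gives
$\EE(\sum_l\zeta_l^\infty)^2\ge2N\theta_*^2/(\nu_+t_*)$. Translation
invariance finishes the proof. \done

By Lemmas~6 and~7, the correlation sum is at least
$c\exp\{[d/(d+1)-2\epsilon]\lambda\}$. Its terms are nonnegative by the
Harris--FKG inequality, so it is also at least $1$. For $L\ge C\xi^2$,
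Eq.~(\ref{eq:jumpdecay}) shows that the terms with $|l-m|>L/2$
contribute at most $1/2$. Each remaining term enters the window average
with a weight of at least $2^{-d}$. Equation~(\ref{eq:reduce})
transfers the bound to $S_L(0)$, with error $L^de^{-c/T}$. Replacing
$\epsilon$ by $\epsilon/2$ completes the proof of Theorem~1.

\section{The amorphous phase}

We now prove Theorem~2. If $\lambda$ has a finite limit, then $k\to0$,
and $\epsilon$ in Eq.~(\ref{eq:rates}) can be taken arbitrarily small.
Thus $r_l^\pm/\nu\to e^{\pm\lambda h_l}$ uniformly. Compare the two
generators by Duhamel's formula, using Eq.~(\ref{eq:cone}) for the
limiting one. At fixed $\nu t$, the difference between the expectations
of a local $\Phi$ tends to zero. Equation~(\ref{eq:cone}) also shows
that the effect of the periodic boundary vanishes as $L_0\to\infty$.
The bound $\PP(\zeta_l(t)=0)\le e^{-\nu_-t}$ extends the convergence to
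the final states, and Eq.~(\ref{eq:reduce}) transfers it to $\sigma$.

In the limiting process, a transforming cell takes either sign with
conditional probability at most $(1+e^{-4d\lambda})^{-1}$. Multiplying
over the cells, in the order in which they transform, gives the bound
on patterns. At $\lambda=0$ the signs are independent.

This process is a two-species form of cooperative sequential
adsorption,\cite{evans,sanders} and its choice of sign is that of the
magnetic Eden model.\cite{eden} In one dimension it can be treated by
the standard empty-interval method.\cite{evans} A cell with two
untransformed neighbors transforms at total rate $2$. With one
transformed neighbor the total rate is $2\gamma$, whatever that
neighbor's sign. The probability $P_n$ that $n\ge2$ given consecutive
cells are untransformed obeys
\[
\dot P_n=-2(n-2)P_n-4P_{n+1}-4\gamma(P_n-P_{n+1}),
\]
with $P_n(0)=1$. The solution is $P_n=e^{-2(n-2)t}P_2$, where
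\[
P_2=\exp[-4\gamma t+2(\gamma-1)(1-e^{-2t})].
\]
The density of nuclei, meaning cells that transform before both
neighbors, is $\int_0^\infty2P_3\,dt=n_0$.

Nuclei alternate along the chain with cells that transform after both
neighbors, so these also have density $n_0$. Which end of each bond
transforms first does not depend on the signs chosen. Assign each bond
to its later end. A cell with one earlier neighbor contributes
$\tanh\lambda$ to the sum of bond correlations, and such cells have
density $1-2n_0$. For a cell with two earlier neighbors, those
neighbors descend from different nuclei and have independent fair
signs. Its two bonds together contribute
$\EE[h\tanh\lambda h]=\tanh2\lambda$. This proves Eq.~(\ref{eq:1d}).

The density of domain walls is $(1-\EE\,\sigma_0\sigma_1)/2$. For large
$\lambda$, Laplace's method gives $n_0\sim\sqrt{\pi/2}\,e^{-\lambda/2}$.
The mean domain length is then asymptotic to
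$\sqrt{8/\pi}\,e^{\lambda/2}$, which has the exponent $d/(d+1)$ of
Theorem~1.

\section{Summary and conclusions}

We have proved that the flat-branch mechanism produces an amorphous
phase in an arbitrarily large sample, and we have found how flat the
branch must be. To leading order, one transformed neighbor lowers the
barrier to the like well by $k\sqrt\alpha$. Amorphization occurs
precisely when this energy is at most of order $T$. It requires no
inertial transfer of energy from one barrier crossing to the next.

CIN imposed a comparable condition on the saddle energies of their
2-site model, but argued that for large $N$ the number of paths
overcomes any kinetic bias.\cite{cin} In the overdamped limit it does
not. All $3^N$ minima persist up to a coupling independent of $N$ and
$T$,\cite{cin,mackay} and single cells continue to act as nuclei. Yet
at any fixed small $k>0$ the diffraction peak grows exponentially in
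$1/T$. The condition on $k/T$ therefore survives for macroscopic $N$.

Our results have definite limits. They concern overdamped dynamics at
fixed pressure, and we have not treated finite friction or a finite
compression rate. The thresholds $k_0$ and $T_0$ are not evaluated. The
structure factor is controlled in windows of side up to $e^{c/T}$,
which far exceeds $\xi$. Finally, the two exponents in
Eq.~(\ref{eq:main}) differ, so the exact growth rate of the peak at
large $\lambda$ remains open.

\end{document}
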